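\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\SB}{\mathcal{B}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\SPEnd}{SPEnd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pdeg}{pardeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
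\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Surjective morphisms between parabolic moduli]{Surjective morphisms between moduli spaces of parabolic bundles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all surjective morphisms between moduli spaces of parabolic vector bundles with fixed determinant on curves of genus at least two. The ground field is any algebraically closed field, and the ranks, flag types and weights are arbitrary. Unless the target is $\PP^3$, such a morphism is a composition of a power of Frobenius, a basic transformation (pullback, tensorization, dualization, Hecke) and a map forgetting some steps of the flags.

The same description holds for rational maps which become surjective morphisms after changing the source in codimension two. In particular, we classify isomorphisms and $2$-birational maps in every characteristic.
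\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $X$ be a smooth projective curve over $k$ of genus $g\ge2$, with a possibly empty finite subset $D$ and a line bundle $\xi$. Let $M=M(X,r,\alpha,\xi)$ be the moduli space of semistable parabolic bundles on $(X,D)$ of rank $r\ge2$, weights $\alpha$ and determinant $\xi$. The flags may be partial and the weights need not be generic.

We first recall what is known over $\mathbb{C}$. For $D=\emptyset$ and $g\ge3$, Kouvidakis and Pantev \cite{KP} showed that all automorphisms of $M$ come from automorphisms of the curve, line bundles and duality. Other proofs appear in \cite{HR,BGM}. Parabolic bundles admit one more operation, and Alfaya and G\'omez \cite{AG} call \emph{basic transformation} any composition of
\begin{itemize}
\item the pullback by an isomorphism of marked curves,
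\item the tensor product with a line bundle,
\item the quasi-parabolic dual,
\item Hecke transformations, which replace the underlying bundle by another member of the periodic chain of sheaves defining the parabolic structure.
\end{itemize}
They prove that in genus at least $6$, for full flags and generic weights, every isomorphism between two moduli spaces is a basic transformation, and so is every $3$-birational map. Here a map is \emph{$n$-birational} if it identifies two open subsets whose complements have codimension at least $n$. A version with fixed degree is proved in \cite{Al}, and some cases of genus $0$ and $1$ are treated in \cite{AFKM,AKL}. In positive characteristic, Ghosh, Gong and Lieblich \cite{GGL} recover the curve from $M$ when $D=\emptyset$ and $p\nmid 2r$, under further hypotheses.

Our aim is to pass from isomorphisms to arbitrary surjective morphisms, in every characteristic. The closest results we know concern $k=\mathbb{C}$ and $D=\emptyset$. Hwang and Ramanan \cite[Theorem 5.6]{HR} show that a surjective morphism between moduli spaces with the same rank, degree and genus $g\ge4$ is an isomorphism, and Pal \cite{Pal} treats endomorphisms by means of the Hitchin system. In general, two more operations are needed.
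\begin{itemize}
\item A \emph{forgetful map} $\pi$ deletes some steps of the flags (possibly none), and removes from $D$ the points where no step is left.
\item If $p>0$, base change by the Frobenius automorphism of $k$ turns a parabolic bundle on $X$ into one on $X^{(p)}$. This defines the relative Frobenius morphism $\Fr:M\to M^{(p)}=M(X^{(p)},r,\alpha,\xi^{(p)})$.
\end{itemize}
Let us call \emph{pseudo-surjection} a $2$-birational map to a normal projective variety followed by a surjective morphism. Surjective morphisms and $2$-birational maps are both examples. Our main result, proved in Section \ref{sec:main}, is the following.

\begin{theorem}\label{thm:main}
Let $M=M(X,r,\alpha,\xi)$ and $M'=M(X',r',\alpha',\xi')$ be moduli spaces over marked curves $(X,D)$ and $(X',D')$ of genus at least $2$, with arbitrary flag types and weights. Assume that $M'\not\cong\PP^3$, and let $\Phi:M\dashrightarrow M'$ be a pseudo-surjection. Then
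\begin{enumerate}
\item $r=r'$.
\item There are an integer $e\ge0$, with $e=0$ if $p=0$, and an isomorphism between $X'$ and the $e$-th Frobenius twist of $X$ which sends $D'$ into the twist of $D$.
\item There are a basic transformation $T$ and a forgetful map $\pi$ such that
$$\Phi=\pi\circ T\circ\Fr^e .$$
\end{enumerate}
Conversely, every operation $\pi\circ T\circ\Fr^e$ which produces the determinant and the flag type of $M'$ defines a pseudo-surjection. It is a morphism if and only if it sends every $\alpha$-semistable bundle to an $\alpha'$-semistable one.
\end{theorem}

The space $\PP^3$ only occurs for genus $2$, rank $2$, even degree and no parabolic points. The hypotheses on the target cannot be removed (Section \ref{sec:examples}).

\begin{corollary}\label{cor:iso}
If $M'\not\cong\PP^3$, every isomorphism and every $2$-birational map from $M$ to $M'$ is a basic transformation.
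\end{corollary}

\begin{corollary}\label{cor:endo}
A moduli space $M\not\cong\PP^3$ has a surjective endomorphism which is not an automorphism if and only if $p>0$ and $(X,D)$ is defined over a finite field.
\end{corollary}

As in \cite{KP,BGM,AG}, we use functions on the cotangent bundle to obtain a map between Hitchin spaces, and as in \cite{HR} we recover a bundle from the Hecke curves through it. The main new difficulty is that the differential of an inseparable morphism can have intermediate rank. We exclude this by comparing the spectral curves of the Higgs fields in the kernel and in the image of the codifferential.

Sections \ref{sec:moduli} and \ref{sec:hitchin} contain the facts we need about the moduli space and the Hitchin map, in a form which allows $p\mid r$. In Section \ref{sec:finite} we prove that a finite morphism onto a moduli space of vector bundles is \'etale in codimension one once its Frobenius factors are removed. Section \ref{sec:hecke} classifies these morphisms. In Section \ref{sec:main} we reduce to that case and then recover the flags.

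\section{The moduli space of parabolic bundles}\label{sec:moduli}

We write $K$ for the canonical bundle of $X$ and $J$ for its Jacobian. Objects attached to $M'$ carry a prime. An open subset is \emph{big} if its complement has codimension at least $2$. If $p=0$, the condition $p\nmid n$ holds for all $n\ge1$.

A quasi-parabolic bundle $(E,E_\bullet)$ is a vector bundle with chains
$$E=E_x^1\supsetneq E_x^2\supsetneq\cdots\supsetneq E_x^{l_x+1}=E(-x),\qquad x\in D,\quad l_x\ge2 .$$
The symbol $\alpha$ records the lengths of the quotients $E^i_x/E^{i+1}_x$ and the weights $0\le\alpha_1(x)<\dots<\alpha_{l_x}(x)<1$, which we may take to be rational. Let $\SB$ be the stack of such bundles with an isomorphism $\det E\cong\xi$. It is smooth and irreducible of dimension
\begin{equation}\label{eq:dim}
m=(r^2-1)(g-1)+\sum_{x\in D}\dim(\text{flag variety at }x).
\end{equation}
The moduli space $M$ of its semistable locus is a normal unirational projective variety of dimension $m$ (see \cite{MS}). The stable locus of $\SB$ is a $\mu_r$-gerbe over a smooth open subset $M^s$. We call $M$ \emph{exceptional} if $(g,r)=(2,2)$, $D=\emptyset$ and $\deg\xi$ is even. In that case $M\cong\PP^3$; see \cite{NR69}, whose proof applies for $p\ne2$, and \cite[\S5]{LP}.

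For a subsheaf $F\subset E$ of rank $0<\rho<r$, put $s(F)=\rho\deg E-r\deg F$.

\begin{lemma}\label{lem:codim}
\begin{enumerate}
\item The semistable locus is big in $\SB$. If $M$ is not exceptional, the stable locus is big in $\SB$ and in $M$.
\item Let $D=\emptyset$ and let $E$ be general. Then $s(F)\ge\rho(r-\rho)(g-1)$ for all $F$, and the subbundles of rank $\rho$ with $s(F)=s\le r$ form a family of dimension at most $s-\rho(r-\rho)(g-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs formed by a bundle $E$ and a subbundle $F$ with fixed discrete invariants form a stack of dimension
$$m+\chi(\PHom(F,E/F))=m+\deg\PHom(F,E/F)-\rho(r-\rho)(g-1),$$
where $\PHom$ is the sheaf of parabolic morphisms. If $D=\emptyset$ the degree is $s(F)$, which gives (2). In general, let $n_i'(x)$ and $n_j''(x)$ be the multiplicities of the weights in $F$ and $E/F$. The degree is
$$\rho\pdeg E-r\pdeg F-\sum_{x,i,j}n'_i(x)n''_j(x)\{\alpha_j(x)-\alpha_i(x)\},$$
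where braces denote the fractional part. So the bundles for which such an $F$ violates stability have codimension at least $\rho(r-\rho)(g-1)$. The inequality is strict if $F$ violates semistability or if $D\ne\emptyset$. Finally, a divisor in $M\setminus M^s$ would be generically Cartier, so it would give a divisor of non-stable points in $\SB$.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $(g,r)\ne(2,2)$ and let $E$ be a general vector bundle. For every $x\in X$, no section of $\End(E)(x)$ has a polar part of rank one.
\end{lemma}

\begin{proof}
The coefficients of the characteristic polynomial of such a section have at most a simple pole at $x$, so they are constant. Subtracting an eigenvalue, we get a map $E\to E(x)$ with kernel $F$ and image $I$, both of rank strictly between $0$ and $r$. As $I\cap E$ has colength at most one in $I$, we have $s(F)+s(I\cap E)\le r$. Lemma \ref{lem:codim} gives $2(r-1)(g-1)\le r$, so $(g,r)=(2,2)$.
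\end{proof}

We recall the Hecke curves of \cite{NR78}. Take $x\notin D$, a hyperplane $H\subset E|_x$ and a line $\lambda\subset H$. Let $E_-\subset E$ be the sheaf of sections with value in $H$, and $E_+\supset E$ the sheaf of sections with at most a simple pole along $\lambda$. The bundles strictly between $E_-$ and $E_+$ form a curve $\PP^1\to\SB$ through $E$, called a \emph{Hecke curve}. Its tangent vector at $E$ is the image of an endomorphism with kernel $H$ and image $\lambda$ under the connecting map $\kappa_x$, which sends a polar part in $\End(E|_x)\otimes T_xX$ to the corresponding deformation of $(E,E_\bullet)$.

\begin{lemma}\label{lem:span}
Let $M$ be non-exceptional and $U\subset M^s$ big. The general Hecke curves through a general point $E$ lie in $U$, and their tangent vectors span $T_EM$.
\end{lemma}

\begin{proof}
The stack of tuples $(E,x,\lambda,H)$ is smooth over $\SB$, and it is the universal curve over the family of Hecke curves. So the curves which meet a given locus of codimension $2$ are not general. Nilpotent endomorphisms of rank one span the traceless matrices. Thus a Higgs field orthogonal to all the tangent vectors is scalar, and it defines the zero covector on $M$.
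\end{proof}

A \emph{vertex} is a tuple $v=(v_x)_{x\in D}$ with $1\le v_x\le l_x$. Sending $(E,E_\bullet)$ to $E^v=E\cap\bigcap_xE_x^{v_x}$ defines a map $\pi_v:\SB\to\SB_v$ to a stack of vector bundles, whose moduli space we call $M_v$. This map is a product of flag bundles. Hence $\SB$ is linked to the stack of $\mathrm{SL}_r$-bundles by a chain of flag bundles and twists. The latter stack has Picard group $\mathbb{Z}$ \cite{Fa}, and its $\ell$-adic cohomology, for $\ell\ne p$, satisfies $H^1=0$ and $H^3\cong H^1(X)(-1)$ \cite{HS}. Therefore $\Pic(\SB)$ has rank $1+\sum_x(l_x-1)$ and $H^3(\SB)\cong H^1(X)(-1)$.

\begin{lemma}\label{lem:H3}
Let $U$ be a big open subset of the smooth locus of $M$. The part of weight $3$ of $H^3(U,\QQ_\ell)$ has dimension $2g$ if $M$ is not exceptional, and it is zero otherwise.
\end{lemma}

\begin{proof}
Weights are defined by spreading out over a finitely generated ring. By purity, removing a closed subset of codimension at least $2$ from a smooth stack induces an injection on $H^3$ whose cokernel is a sum of copies of $\QQ_\ell(-2)$. So we can compute on $\SB$, or on $\PP^3$ in the exceptional case.
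\end{proof}

In particular, $M\cong\PP^3$ only in the exceptional case.

Let $\Theta_v\in\Pic(\SB)_\QQ$ be the pullback of the class on $\SB_v$ which has degree one on Hecke curves. Suppose that $D\ne\emptyset$. Moving the step $E^i_x$ in a pencil between its two neighbours in the periodic chain gives a family of curves which covers $\SB$. Let $c_{x,i}(L)$ be the degree of a class $L$ on these curves. Then $c_{x,i}(\Theta_v)$ is $1$ if $i=v_x$ and $0$ otherwise. By counting dimensions, the $c_{x,i}$ identify $\Pic(\SB)_\QQ$ with the space of arrays for which $\sum_ic_{x,i}$ does not depend on $x$. The parabolic theta class $\Theta_\alpha$ corresponds to
$$c_{x,i}=\alpha_i(x)-\alpha_{i-1}(x),\qquad\text{where }\alpha_0(x)=\alpha_{l_x}(x)-1 .$$
If $D=\emptyset$, it is the class $\Theta_v$ of the only vertex. This is the polarization in the GIT construction of $M$ (\cite{MS}; see \cite[\S3]{SZ} for an explicit formula). A multiple of $\Theta_\alpha$ descends to an ample line bundle on $M$, and the sections of its positive multiples vanish at all unstable points.

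The next lemma describes the models of $M$. Over $\mathbb{C}$ this description is due to Moon and Yoo \cite{MY}.

\begin{lemma}\label{lem:mori}
Let $L$ be a non-torsion line bundle on $\SB$ with a nonzero section. After a Hecke transformation, there are a forgetful map $\pi:\SB\to\SB_1$ and weights $\gamma$ for $\SB_1$ such that $L$ is a positive multiple of $\pi^*\Theta_\gamma$. Moreover, $\Proj\bigoplus_nH^0(\SB,L^n)$ is the moduli space of $\gamma$-semistable points of $\SB_1$.
\end{lemma}

\begin{proof}
The first claim is clear if $D=\emptyset$. Otherwise the numbers $c_{x,i}(L)$ are nonnegative and their sum at each point is positive. Forget the steps for which $c_{x,i}(L)=0$; the remaining numbers determine $\gamma$. The second claim follows from $\pi_*\SO=\SO$ and Lemma \ref{lem:codim}(1).
\end{proof}

\section{The Hitchin map}\label{sec:hitchin}

Let $\SV\to M^s$ be the vector bundle of strongly parabolic Higgs fields, with fibre $H^0(\SPEnd(E,E_\bullet)\otimes K(D))$. We impose no condition on the trace. Each fibre contains the space $G=H^0(K)$ of \emph{scalar} fields, and Serre duality gives
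$$\Omega_{M^s}=\SV/(G\otimes\SO).$$
Let $W_i=H^0(K^i((i-1)D))$. We regard the points of $W=\bigoplus_{i=1}^rW_i$ as polynomials $t^r+a_1t^{r-1}+\dots+a_r$, and we give $W_i$ degree $i$. Let $W^0=\{a_1=0\}$. The Hitchin map $h:\SV\to W$ sends $\varphi$ to $\det(t-\varphi)$.

\begin{lemma}[\cite{La,SWW}]\label{lem:nilp}
The nilpotent cone $h^{-1}(0)$ has dimension $m$.
\end{lemma}

\begin{proof}
We recall an argument which includes the case $p=r=2$, left out in \cite{SWW}. A Higgs field remains strongly parabolic for every refinement of the flags, also at new points. So we may assume that the flags are full and the weights generic. Twisting by $J$, we may also let the determinant vary. The Hitchin map on the moduli space of stable parabolic Higgs bundles is then proper \cite{Yo}, so every point of its zero fibre has a limit when the field is dilated to infinity. At a fixed point, Serre duality is a perfect pairing of weight one on the tangent space. Hence the nonpositive weights account for exactly half of that space, and the Bia\l ynicki-Birula strata covering the zero fibre have at most half the dimension. The zero section gives the opposite inequality.
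\end{proof}

Thus a general bundle is \emph{very stable}, that is, it has no nonzero nilpotent Higgs field. The group $G$ acts on $W$ by translating the variable $t$.

\begin{lemma}\label{lem:quot}
The scheme $\overline W=\Spec k[W]^G$ is a variety whose points are the $G$-orbits. If $p\nmid r$, then $\overline W=W^0$. If $n\ge2$ and $p\nmid n$, every point of $\overline W$ fixed by $\mu_n\subset\mathbb{G}_m$ is the class of a point of $\bigoplus_{n\mid i}W_i$.
\end{lemma}

\begin{proof}
The case $p\nmid r$ of the first claim is clear, and so is the second claim. Otherwise let $q$ be the largest power of $p$ dividing $r$. Let $\Sigma\subset W$ be obtained by replacing $W_q$ with a complement of the subspace $\{\omega^q:\omega\in G\}$. As $\binom rq\ne0$ in $k$, the action map $G\times\Sigma\to W$ is a graded map between affine spaces of equal dimension with only one point over $0$. So it is finite and flat. For $u\in k[\Sigma]$, the coefficients of the characteristic polynomial of $u$ over $k[W]$ are invariant. Hence $k[\Sigma]$ is integral over its subring $k[W]^G$, which is therefore finitely generated. Each orbit meets $\Sigma$ in a nonempty finite set, so the norms of the functions $u$ separate orbits.

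Finally, let $\zeta$ generate $\mu_n$. If $\zeta\cdot b$ is the translate of $b$ by $\omega$, then the translate of $b$ by $\omega/(1-\zeta)$ is fixed by $\zeta$.
\end{proof}

We obtain a graded map $\overline h:\Omega_{M^s}\to\overline W$. Over a very stable bundle, it vanishes only at the zero covector.

\emph{For the rest of this section assume that $D=\emptyset$.} Then $\dim W=m+g$ is the rank of $\SV$. By Lemma \ref{lem:nilp} and homogeneity, $h$ is equidimensional and hence flat. Over the very stable locus $M^\circ$, the map $\SV\to M^\circ\times W$ is finite, flat and surjective.

We call $b\in W$ \emph{separable} if its discriminant is nonzero, and \emph{irreducible} if it is irreducible over $k(X)$. We call it \emph{balanced} if it is a product of two or more monic polynomials of the same positive degree. We call it a \emph{norm} if it is the norm of a monic polynomial on a connected cyclic \'etale cover of $X$ of prime degree. Reducible polynomials, balanced polynomials and norms form closed subsets of $W$. Indeed, each is a finite union of images of graded maps with only one point over $0$.

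For $b\in W$ let $\nu:C_b\to X$ be the spectral curve. If $C_b$ is reduced, then $h^{-1}(b)$ parameterizes the torsion free sheaves $L$ of rank one on $C_b$ with $\nu_*L\in M^s$ (see \cite{BNR}). Let $\delta$ be their degree.

\begin{lemma}\label{lem:spectral}
\begin{enumerate}
\item If $b$ is separable, $h$ is smooth at the general points of $h^{-1}(b)$.
\item If $b$ is irreducible, every component of $h^{-1}(b)$ dominates $M$. If moreover $b$ is not a norm, $h^{-1}(b)$ is irreducible.
\item The separable locus is big in $W$, and the general $C_b$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
On a reduced curve with planar singularities, line bundles are dense among the simple torsion free sheaves of rank one \cite{AIK}, \cite[Theorem 2.3]{MRV}. Twisting by $\nu^*J$, we see that they are dense in $h^{-1}(b)$. The relative Picard space is smooth over $W$, and the differential of $L\mapsto\det\nu_*L$ is the trace $H^1(\SO_{C_b})\to H^1(\SO_X)$. The trace is onto if $b$ is separable, which proves (1).

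If $b$ is irreducible, so is $\Pic^\delta(C_b)$. Then the $r$-torsion points of $J$ permute the components of $h^{-1}(b)$ transitively. As $h^{-1}(b)$ maps onto $M^\circ$, all of them are dominant. Suppose there are several, and let $\widetilde C$ be the normalization of $C_b$. The norm map from $\Pic^0(\widetilde C)$ to $J$ then has disconnected kernel, so it factors through an \'etale isogeny of prime degree. Hence $\widetilde C\to X$ factors through the induced cover of $X$, and $b$ is a norm.

Evaluation at two general points of $X$ maps $W$ onto the space of pairs of monic polynomials. So the vanishing of the discriminant has codimension at least $2$. Varying $a_{r-1}$ and $a_r$ shows that a singularity at a given point of the total space of $K$ imposes three conditions on $b$, except over finitely many points of $X$, where it imposes at least two. This gives (3).
\end{proof}

For smooth $C_b$ let $P_b=\{L\in\Pic^\delta(C_b):\det\nu_*L\cong\xi\}$. It is a finite union of translates of an abelian variety.

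\begin{lemma}\label{lem:big}
Let $M$ be non-exceptional, $U\subset M^s$ big and $b$ general. The set of $L$ such that $\nu_*L$ is simple is big in $\Pic^\delta(C_b)$, and $h^{-1}(b)\cap\SV|_U$ is big in $P_b$.
\end{lemma}

\begin{proof}
A general bundle $E_1$ of degree $\deg\xi+1$ is very stable, so $E_1=\nu_*L_1$ for some line bundle $L_1$. For $q\in C_b$, the bundle $E=\nu_*(L_1(-q))$ has colength one in $E_1$. An endomorphism of $E$ is a section of $\End(E_1)(\nu(q))$ with polar part of rank at most one. So $E$ is simple by Lemma \ref{lem:polar} if $(g,r)\ne(2,2)$. If $(g,r)=(2,2)$, then $E_1$ is stable of even degree and $E$ is stable.

Thus the non-simple locus misses an Abel--Jacobi curve. Such a curve generates the Jacobian, so it meets every divisor. This proves the first claim, and the same follows in $P_b$ by invariance under $\nu^*J$. Finally, $\SV$ extends as a vector bundle to the locus of simple bundles, in which $U$ is big. The second claim follows by counting dimensions.
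\end{proof}

\begin{lemma}\label{lem:diff}
Let $M$ be non-exceptional and $\phi\in k[W]$. If the restriction of $\phi\circ h$ to a general fibre of $\SV$ has zero differential, then $d\phi=0$.
\end{lemma}

\begin{proof}
Take $b$ general and $C=C_b$. We have $T_bW=H^0(K_C)$, so $w=d\phi_b$ lies in $H^1(\SO_C)$. At $(E,\varphi)=\nu_*L$, the derivative of $h$ along the fibre is $\psi\mapsto-\tr(\operatorname{adj}(t-\varphi)\psi)$. It is the transpose of the map $H^1(\SO_C)\to H^1(\End E)$ induced by $\nu_*\SO_C\to\End E$. So $w$ maps to zero in $H^1(\End\nu_*L)$ for general $L\in P_b$, and by twisting for general $L\in\Pic^\delta(C)$.

Let $\mathcal{R}$ be the first direct image on $\Pic^\delta(C)$ of the family of bundles $\End\nu_*L$. Locally it is the cokernel of a map of vector bundles $F^0\to F^1$ which computes the cohomology. The identity spans a subbundle $\SO\subset F^0$, and $F^0/\SO\to F^1$ is injective on the fibres over the simple locus. So $\mathcal{R}$ has projective dimension at most one, and it is locally free on a big open set by Lemma \ref{lem:big}. Hence it is torsion free. It follows that $w$ maps to zero for \emph{every} $L$ of degree $\delta$, and then for every $L$ of degree congruent to $\delta$ modulo $r$.

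For all these $L$, the cup product $w:H^0(L)\to H^1(L)$ vanishes. So $w$ is orthogonal to $H^0(L)\cdot H^0(K_C\otimes L^{-1})$. As $\deg K_C\ge r$, every section of $K_C$ is such a product for a suitable $L$. Therefore $w=0$.
\end{proof}

The next lemma will be applied to the kernel and to the image of a codifferential.

\begin{lemma}\label{lem:linear}
Let $Y$ be a unirational variety with a dominant generically finite map to $M^\circ$. Let $\SN\subset\SV|_Y$ be a subbundle such that $S=h(\SN_y)$ does not depend on $y\in Y$. Then either the general member of $S$ is irreducible, or all members of $S$ are balanced.
\end{lemma}

\begin{proof}
The set $S$ is closed and irreducible. Suppose that the irreducible factors of a general $b\in S$ do not all have the same degree. Write $b=b_1b_2$, where $b_1$ collects the factors of least degree, and let $r_i=\deg b_i>0$. This coprime factorization is unique, so it is defined over a purely inseparable extension of $k(S)$. Then
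$$(E,\varphi)\longmapsto\det\ker b_1(\varphi)\in\Pic(X)$$
is a rational map on a purely inseparable cover of $\SN$. That cover is unirational, so the map is constant. The image of $\SN$ in $\SV$ has dimension $m+\dim S=\dim h^{-1}(S)$. Hence the map is constant on a nonempty open subset of $h^{-1}(S)$.

Take a point of this subset, with spectral sheaf $L$ on $C_b=C_{b_1}\cup C_{b_2}$. Consider the group of pairs $(N,\eta)\in\Pic(C_b)\times J$ such that $N$ restricts to $\nu^*\eta^{r_2}$ on $C_{b_1}$ and to $\nu^*\eta^{-r_1}$ on $C_{b_2}$. As $C_{b_1}\cap C_{b_2}$ is finite, the identity component of this group maps onto $J$. Replacing $L$ by $L\otimes N$ preserves $b$ and $\det E$, and it multiplies $\det\ker b_1(\varphi)$ by $\eta^{r_1r_2}$. This contradicts constancy.
\end{proof}

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item If $p\nmid r$, every linear subspace of $W_r$ of dimension at least $2$ contains a separable irreducible polynomial which is not a norm.
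\item Let $p\mid r$, $r\ge3$ and $0\ne a\in W_{r-1}$. Then $t^r+at$ is separable and is not a norm. If it is balanced, then $a=\omega^{r-1}$ for some $\omega\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t^r+a$ is reducible or a norm, it is reducible on an \'etale cover. By Kummer theory, some prime factor of $r$ then divides the multiplicities of all zeros of $a$. But a general member of a pencil has a zero whose multiplicity is $1$ or a power of $p$. This proves (1).

In (2), separability is clear. A norm divisible by $t$ is divisible by $t^2$, so $t^r+at$ is not a norm. The irreducible factors of $t^{r-1}+a$ have a common degree $n$. In a balanced factorization, the factor containing $t$ has degree $1$ modulo $n$ and the others have degree $0$ modulo $n$. So $n=1$.
\end{proof}

\section{Finite morphisms and inseparability}\label{sec:finite}

In this section and the next, $f:M\to M'$ is a finite surjective morphism, where $D'=\emptyset$ and $M'$ is not exceptional. The source may have parabolic points.

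\begin{lemma}\label{lem:numerics}
The space $M$ is not exceptional and $r\le r'$. If $r=r'$, then $g=g'$ and $D=\emptyset$.
\end{lemma}

\begin{proof}
The map $f$ restricts to a finite flat map between smooth big open subsets, and pullback by this map is injective in cohomology. By Lemma \ref{lem:H3}, $M$ is not exceptional and $g\ge g'$. The rest follows from \eqref{eq:dim} and $m=m'$.
\end{proof}

Let $U'=M'^s\setminus f(M\setminus M^s)$ and $U=f^{-1}(U')$. Both are big, and $U\to U'$ is finite and flat. Let $Z$ be the total space of $f^*\SV'$ over $U$. We also write $h'$ for the induced map $Z\to W'$.

\begin{lemma}\label{lem:functions}
Every regular function on $Z$ is the pullback of a function on $W'$.
\end{lemma}

\begin{proof}
Let $R=\Gamma(Z,\SO)$. By Lemma \ref{lem:big}, a function on $\SV'|_{U'}$ is locally constant on the general fibre of $h'$, so it is algebraic over $k[W']$. As $Z$ is finite and flat over $\SV'|_{U'}$, the domain $R$ is algebraic over $k[W']$ too. Hence $R$ embeds in the ring of functions on a general fibre of $Z\to U$. So $R$ is a normal graded domain, finite over $k[W']$, whose part of degree zero is $k$.

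Let $R_1\subset R$ be the subring of elements separable over $k(W')$. They are functions on $Z_1=U_1\times_{M'}\SV'$, where $U_1$ is \'etale over $M'^\circ$ and $k(U_1)$ is the separable closure of $k(M')$ in $k(M)$. Every fibre of $Z_1\to U_1$ maps onto $\Spec R_1$. Let $b_1\in\Spec R_1$ be a point over a separable polynomial. By Lemma \ref{lem:spectral}(1), a general fibre contains a point over $b_1$ at which $Z_1\to W'$ is smooth. So $\Spec R_1\to W'$ has a formal section through $b_1$, and by normality it is \'etale at $b_1$. By Lemma \ref{lem:spectral}(3) and purity of the branch locus, it is \'etale everywhere. There is a single point over the origin, so $R_1=k[W']$.

Finally, suppose that $p>0$, $\phi\in R$ and $\phi^p\in k[W']$. Then $d(\phi^p)=0$ on $W'$ by Lemma \ref{lem:diff}. So $\phi^p$ is a $p$-th power in $k[W']$, and $\phi\in k[W']$.
\end{proof}

Let $A:f^*\SV'\to f^*\Omega_{U'}\to\Omega_U$ be given by the codifferential. The lemma provides a graded $G'$-invariant morphism $\beta:W'\to\overline W$ with
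\begin{equation}\label{eq:beta}
\overline h\circ A=\beta\circ h'.
\end{equation}
Let $\SK$ be the kernel of $A$ as a map of sheaves, and let $S'=\beta^{-1}(0)$. For general $u\in U$ both $u$ and $f(u)$ are very stable. Then \eqref{eq:beta} gives
\begin{equation}\label{eq:kernel}
\SK_u=\{\varphi\in\SV'_{f(u)}:h'(\varphi)\in S'\},\qquad h'(\SK_u)=S'.
\end{equation}

\begin{lemma}\label{lem:kernel}
If $df\ne0$, all members of $S'$ are balanced.
\end{lemma}

\begin{proof}
Otherwise, the general member of $S'$ is irreducible by Lemma \ref{lem:linear}. By flatness and Lemma \ref{lem:spectral}(2), every component of $h'^{-1}(S')\subset Z$ dominates $U$. The sheaf $\SQ=f^*\SV'/\SK\subset\Omega_U$ is locally free, of rank $n>0$, on a big open set. By \eqref{eq:kernel}, $h'^{-1}(S')$ coincides with the subbundle $\SK$ over all of this open set. So there the graded map $\SQ\to\overline W$ vanishes only on the zero section. Its image $\beta(W')$ is already the image of one general fibre, so it has dimension $n$.

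Restrict $\SQ$ to a general Hecke curve. The bundle of lines in $\SQ|_{\PP^1}$ has dimension $n$, and some sections of a power of $\SO(1)$ define a morphism from it with image of dimension $n-1$. Hence $\SQ^\vee|_{\PP^1}$ is nef of degree zero, so it is trivial. Then the composition $\SQ|_{\PP^1}\to\Omega_U|_{\PP^1}\to\Omega_{\PP^1}$ is zero. Lemma \ref{lem:span} gives $\SQ=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rank}
If $df\ne0$, then $r=r'$, $g=g'$ and $D=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:numerics} we only have to exclude $r<r'$. Suppose that $r<r'$. If $p\nmid r$, the coordinates of $\overline W=W^0$ have degree less than $r'$, so $\beta(W'_{r'})=0$. If $p\nmid r'$, the same conclusion follows from Lemma \ref{lem:quot} with $n=r'$. In both cases $S'$ contains all the polynomials $t^{r'}+a$. These are irreducible when $a$ has a simple zero, contrary to Lemma \ref{lem:kernel}.

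If $p$ divides both ranks, then $r<r'-1$. Lemma \ref{lem:quot} with $n=r'-1$ gives $W'_{r'-1}\subset S'$. This contradicts Lemmas \ref{lem:kernel} and \ref{lem:special}(2).
\end{proof}

\begin{proposition}\label{prop:traceless}
If $df\ne0$ and $u\in U$ is general, every traceless element of $\SK_u$ is scalar.
\end{proposition}

\begin{proof}
If $p=r=2$, a balanced polynomial with $a_1=0$ has the form $(t+\omega)^2$. The claim then follows from Lemma \ref{lem:kernel} and very stability. Assume that $(p,r)\ne(2,2)$.

The map $A$ sends traceless fields to classes of traceless fields. This is trivial if $p\nmid r$. If $p\mid r$, then $a_1$ is defined on $\overline W$, and $a_1\circ\beta$ has degree one, so it vanishes on $W'^0$. Let $\SN_u\subset\SV_u$ be the space of traceless fields whose class is the image of a traceless field under $A$. These spaces form a subbundle $\SN$ over a dense open subset $Y\subset M^\circ$. After shrinking $Y$, \eqref{eq:beta} shows that $h(\SN_u)$ is the preimage $S\subset W^0$ of $\beta(W'^0)$, so it does not depend on $u$.

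\emph{We claim that the general member of $S$ is separable, irreducible and not a norm.} Suppose first that $p\nmid r$. Then $\beta$ restricts to a linear map $W'_r\to W_r$. Its kernel has dimension at most one, by Lemmas \ref{lem:kernel} and \ref{lem:special}(1). As $\dim W'_r\ge3$, we can apply Lemma \ref{lem:special}(1) to its image, and the claim follows.

Now let $p\mid r$ and $r\ge3$. Lemmas \ref{lem:kernel} and \ref{lem:special}(2) give $\dim(S'\cap W'_{r-1})\le g$. By Lemma \ref{lem:quot}, $\beta(W'_{r-1})$ lies in the image of $S\cap W_{r-1}$. Therefore
$$\dim(S\cap W_{r-1})\ge(2r-3)(g-1)-g>0.$$
So the general member of $S$ is separable and not a norm. If it is reducible, all members are balanced by Lemma \ref{lem:linear}. Then $\dim(S\cap W_{r-1})\le g$, so $(2r-3)(g-1)\le2g$, which forces $r=3$. In this case $S$ and $S'\cap W'^0$ consist of products of three linear factors with $a_1=0$, so each has dimension at most $2g$. On the other hand, the traceless fields on $f(u)$ form a space of dimension $m$, and $\SN_u$ contains $G$. Hence
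$$\dim S+\dim(S'\cap W'^0)=m+g=9g-8>4g.$$
This contradiction proves the claim.

Consider the scheme $h^{-1}(S)\subset\SV|_Y$, where $S$ has its reduced structure. It is finite and flat over $Y\times S$. By the claim and Lemma \ref{lem:spectral}, it is irreducible and generically reduced. So it is integral, and it equals $\SN$ for dimension reasons. Thus, over the field $k(M)$, the ideal of the linear subspace $\SN\subset\SV$ is generated by pullbacks of homogeneous functions on $W$. The only linear forms among these are the components of the trace. We conclude that $\SN_u$ is the space of all traceless fields.

The classes of traceless fields form subspaces of equal dimension in the cotangent spaces at $f(u)$ and at $u$. We have shown that the codifferential maps the first onto the second, so it is injective on the first.
\end{proof}

We now use the abelian fibres of the Hitchin map to exclude ramification. For endomorphisms over $\mathbb{C}$, an idea of this kind appears in \cite{Pal}.

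\begin{proposition}\label{prop:etale}
If $df\ne0$, then $U\to U'$ is \'etale.
\end{proposition}

\begin{proof}
First, every fibre of $(a_1,\beta):W'\to G'\times\overline W$ lies in finitely many $G'$-orbits. Indeed, consider the graded map on $\overline{W'}$ induced by $\beta$ if $p\nmid r$, and by $(a_1,\beta)$ if $p\mid r$. By Proposition \ref{prop:traceless} it has only one point over $0$, so it is finite.

Suppose that $\ker A_u$ contains a traceless non-scalar field for all $u$ in a dense subset of a prime divisor $\Delta\subset U$. The class group of $M'$ has rank one, so the closure of $f(\Delta)$ has affine complement. By Lemma \ref{lem:big}, the general fibre of $h'$ over $U'$ has only locally constant functions, so its image, which is dense in $M'$, meets $f(\Delta)$. We can therefore choose $u\in\Delta$, a traceless non-scalar $\chi\in\ker A_u$ and $\varphi\in\SV'_{f(u)}$ such that $b=h'(\varphi)$ is general. The map $(a_1,\beta)\circ h'$ is constant on the line $\varphi+k\chi$, so $h'$ sends this line into the orbit of $b$. Thus
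$$\Gamma=\{\psi\in k\chi\oplus G':h'(\varphi+\psi)=b\}$$
maps onto $k\chi$. It also maps injectively to $P_b$, because $f(u)$ is simple. We obtain a contradiction by finding a rational curve in $\Gamma$.

If $(p,r)\ne(2,2)$, no translation by $\omega\ne0$ fixes $b$. This is clear if $p\nmid r$. If $p\mid r$, comparing coefficients of $t^{r-2}$ forces $p=2$ and $\omega=a_1$, while $b(a_1)\ne b(0)$ for general $a_{r-1}$. So $\Gamma\to k\chi$ is bijective, and $\Gamma$ contains a rational curve. If $p=r=2$, the map $\psi\mapsto\det(\varphi+\psi)-\det\varphi$ is additive on $k\chi\oplus G'$. Then $\Gamma$ is a subgroup of positive dimension of a vector group, so it contains $\mathbb{G}_a$.

Hence, for $u$ in a big open set, all traceless elements of $\ker A_u$ are scalar. If $p\nmid r$, this says that $df_u$ is invertible. If $p\mid r$, consider $\Lambda=a_1(S')$, which is a linear subspace of $G'$ by \eqref{eq:kernel}. On our big open set the trace embeds $\ker A_u/G'$ into $\Lambda$. This embedding is bijective for general $u$, and so for all $u$ in that set by semicontinuity. Thus the kernel of the codifferential is the trivial bundle $\Lambda\otimes\SO\subset f^*\Omega_{U'}$. On a complete curve covering a general Hecke curve of $M'$, it pairs to zero with the pullback of $T_{\PP^1}$, which has positive degree. Lemma \ref{lem:span} gives $\Lambda=0$.

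In both cases $\det df$ has no zeros on a big open set, so it has none on $U$.
\end{proof}

\section{Hecke curves and finite morphisms}\label{sec:hecke}

Suppose that $D=\emptyset$. A map $\gamma:\PP^1\to M^s$ is given by a bundle $\SE$ on $X\times\PP^1$. Let $0=\SE_0\subset\dots\subset\SE_n=\SE$ be the saturated filtration which extends the Harder--Narasimhan filtration on the generic fibre of $X\times\PP^1\to X$. Write $\SE_i/\SE_{i-1}=\SG_i\otimes\SO_{\PP^1}(k_i)$, where $k_1>\dots>k_n$ and $\SG_i$ is trivial on that fibre. By Riemann--Roch, $c_2(\SG_i)$ is the length of the first direct image of $\SG_i(-1)$ on $X$. So $c_2(\SG_i)\ge0$, with equality only if $\SG_i$ is the pullback of a vector bundle on $X$. Grothendieck--Riemann--Roch gives Sun's formula \cite{Sun}
\begin{equation}\label{eq:sun}
\deg\gamma^*T_M=c_2(\End\SE)=2r\sum_{i=1}^nc_2(\SG_i)+2\sum_{i=1}^{n-1}(k_i-k_{i+1})\,s\big(\SE_i|_{X\times\{0\}}\big).
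\end{equation}
A Hecke curve has $n=1$ and degree $2r$.

\begin{lemma}\label{lem:curves}
Suppose that $\gamma(0)=E$ is general and $\deg\gamma^*T_M=2r$. If $n=1$, then $\gamma$ is a Hecke curve, and it determines its data $(x,\lambda,H)$ at $E$, also in families. If $n>1$, then $\gamma$ is a family of extensions of a fixed bundle $E/E_1$ by a fixed subbundle $E_1\subset E$, with $(k_1-k_2)s(E_1)=r$.
\end{lemma}

\begin{proof}
Let $n=1$ and normalize $k_1=0$. Then $c_2(\SE)=1$, so $\SE$ is nontrivial on exactly one fibre $\{x\}\times\PP^1$, where it is $\SO(1)\oplus\SO^{r-2}\oplus\SO(-1)$. The kernel of the map from $\SE$ onto this $\SO(-1)$ has $c_2=0$, so it is the pullback of a bundle $E_-$. Then $\SE$ is given by a subbundle $\SO(-1)\subset(E_-(x)/E_-)\otimes\SO_{\PP^1}$, which means that $\gamma$ is a Hecke curve. The Harder--Narasimhan filtration on $\{x\}\times\PP^1$ gives $\lambda\subset H$.

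If $n>1$, every $s$ in \eqref{eq:sun} is at least $r-1$ by Lemma \ref{lem:codim}. This forces $n=2$ and $c_2(\SG_1)=c_2(\SG_2)=0$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $f:M\to M'$ be finite and surjective, with $D'=\emptyset$ and $M'$ not exceptional. Then $D=\emptyset$, $r=r'$ and $f=T\circ\Fr^e$ for some basic transformation $T$ and some $e\ge0$.
\end{theorem}

\begin{proof}
If $df=0$, then $p>0$ and $f$ factors through $\Fr:M\to M^{(p)}$. By induction on the degree we may assume that $df\ne0$. Then $r=r'$, $g=g'$, $D=\emptyset$ and $U\to U'$ is finite \'etale, by Propositions \ref{prop:rank} and \ref{prop:etale}. Fix a general $E$ and let $E'=f(E)$. Let $\Fl(E)\to X$ be the variety of triples $(x,\lambda,H)$. A Hecke curve in $U$ through $E$ maps to a curve of degree $2r$ through $E'$. We will show that the image is in general a Hecke curve.

Suppose first that $(g,r)\ne(2,2)$ and that the general image is a family of extensions. We get a rational map from $\Fl(E)$ to the space of subbundles $E_1\subset E'$ of some rank $\rho$ with $s=s(E_1)\le r$. The tangent vector of the image curve lies in the image $\Pi(E_1)$ of $H^1(\Hom(E'/E_1,E_1))$ in $T_{E'}M'$. The class of the extension maps to zero, so
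$$\dim\Pi(E_1)\le s+\rho(r-\rho)(g-1)-1\le2r-1<m .$$
By Lemma \ref{lem:span}, $E_1$ is not constant. Lemma \ref{lem:codim}(2) then gives $g=2$, $s=r\ge3$ and $\rho\in\{1,r-1\}$, so $\dim\Pi(E_1)\le2r-2$. After dualizing $M'$ we may assume that $\rho=1$. Then $\chi(E'\otimes E_1^{-1})=0$. If $h^0(E'\otimes E_1^{-1})\ge2$, the pairing
$$H^0(E'\otimes E_1^{-1})\times H^0(E'^\vee\otimes E_1\otimes K')\longrightarrow H^0(K')\cong k^2$$
vanishes on a pair of nonzero vectors. This gives a nonzero nilpotent Higgs field on $E'$, which is impossible. So the subbundle $E_1$ is determined by its class in $\Pic(X')$. That class is constant on the general fibre of $\Fl(E)\to X$, which is rational. Hence, for general $x$, the image of the traceless matrices under $\kappa_x$ has dimension at most $2r-2$.

On the other hand, $\End(E)(x)$ has no nonzero nilpotent section, since multiplying it by a form vanishing at $x$ would give a nilpotent Higgs field. Taking characteristic polynomials, we get
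$$h^0(\End(E)(x))\le\sum_{i=1}^rh^0(\SO_X(ix))=1+\binom r2 .$$
So $\dim\ker\kappa_x\le\binom r2$. Therefore $r^2-1-\binom r2\le2r-2$, which is false for $r\ge3$.

Now let $(g,r)=(2,2)$. The degrees are odd, so $U=M$ and $U'=M'$. A curve of extensions has $s=1$ and $k_1-k_2=2$, so it is a double cover of the line $\PP\Ext^1(E'/E_1,E_1)$. Lifting that line to $M$, our Hecke curve would be a double cover of a curve of degree $2$. This curve would also have $n=1$, contrary to \eqref{eq:sun}. So in this case \emph{every} Hecke curve in $M$ through $E$ maps to a Hecke curve.

In all cases we get a rational map $\theta:\Fl(E)\dashrightarrow\Fl(E')$. Pointed rational curves lift uniquely along $U\to U'$, also in families. So $\theta$ is injective on the open set of Hecke curves in $U$ with Hecke image. Hence it is dominant, and lifting defines a rational inverse. As the fibres are rational, $\theta$ covers an isomorphism $\sigma:X\to X'$.

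The map $\theta$ is an isomorphism. If $(g,r)\ne(2,2)$, Lemma \ref{lem:polar} shows that tangent directions define a morphism $\Fl(E)\to X\times\PP(T_EM)$. It is finite, because on each fibre it is given by sections of an ample line bundle. The same holds for $E'$, and $\theta$ is compatible with $\sigma\times\PP(df_E)$. So $\Fl(E)$ and $\Fl(E')$ are normalizations of the same variety in the same field. If $(g,r)=(2,2)$, the Hecke curve of $(x,\lambda)$ lies in $M$ unless $\lambda$ is a fibre of one of the finitely many subbundles with $s=1$. So $\theta$ is a birational map of ruled surfaces which contracts no fibre, and it is again an isomorphism.

The variety $\Fl(E)$ equals $\PP(E)$ if $r=2$. Otherwise its two extremal contractions over $X$ are $\PP(E)$ and $\PP(E^\vee)$. Therefore $\sigma^*E'$ is isomorphic to $E\otimes L$ or to $E^\vee\otimes L$ for some line bundle $L$. There are finitely many choices for $\sigma$, and the determinants leave finitely many for $L$. So one basic transformation agrees with $f$ on a dense set, and hence everywhere.
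\end{proof}

\section{Surjective morphisms between moduli spaces of parabolic bundles}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Phi$ as a $2$-birational map $M\dashrightarrow\widehat M$ followed by a surjective morphism $\Psi:\widehat M\to M'$. If $M$ were exceptional, we would have $\widehat M=\PP^3$. Then $\Psi$ would be finite and $D'=\emptyset$ by \eqref{eq:dim}, contrary to Lemma \ref{lem:numerics}. So $M$ is not exceptional. Write $(E',E'_\bullet)=\Phi(E,E_\bullet)$.

\emph{Step 1. The preimage under $\Psi$ of a big open set $U'$ is big.} By Stein factorization, the functions on $\Psi^{-1}(U')$ are integral over $\Gamma(U',\SO)=k$, so they are constant. By Lemma \ref{lem:mori}, every prime divisor of $\widehat M$ has a multiple which moves, so there are nonconstant functions on its complement. Hence it meets $\Psi^{-1}(U')$.

\emph{Step 2. Reduction to finite morphisms.} Let $v'$ be a vertex for $M'$, and let $L'$ be a line bundle on $M'^s$ whose class is a positive multiple of $\Theta_{v'}$. The $\Proj$ of its section ring is $M'_{v'}$. By Step 1, $\Psi^*L'$ extends to a line bundle on $\SB$ with the same section ring. By Stein factorization and normality, this ring is integral over the section ring of $L'$. Lemma \ref{lem:mori} now gives a factorization
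\begin{equation}\label{eq:stein}
\pi_{v'}\circ\Phi:\ M\dashrightarrow M_1\xrightarrow{\ f\ }M'_{v'} .
\end{equation}
The first map is a Hecke transformation followed by a forgetful map to a moduli space $M_1$, and $f$ is finite and surjective.

We can choose $v'$ so that $M'_{v'}$ is not exceptional, because in rank $2$ both parities of the degree occur when $D'\ne\emptyset$. Theorem \ref{thm:finite} then gives $r=r'$ and $g=g'$, and it describes $f$. Hecke transformations are isomorphisms between moduli spaces with suitably rotated weights, so we may assume that $E'^{v'}=E'$. We obtain $e\ge0$ and a basic transformation $T$ such that the quasi-parabolic bundle
$$(F,F_\bullet)=T\circ\Fr^e(E,E_\bullet)$$
on $X'$ satisfies $F\cong E'$ for general $(E,E_\bullet)$. This isomorphism is unique up to a scalar, so the steps of $E'_\bullet$ are well defined subsheaves of $F$. It remains to show that they are steps of $F_\bullet$.

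\emph{Step 3. The flags.} Fix a step $V'=E'^{\,i}_y$ with $F(-y)\subsetneq V'\subsetneq F$. Apply \eqref{eq:stein} to the vertex which selects $V'$; its moduli space is allowed to be exceptional. Now $\dim M_1=(r^2-1)(g-1)$, so $M_1$ has no parabolic points. Thus there is a vertex $v$ for $F_\bullet$ such that the isomorphism class of $V'$ depends only on that of $V=F^v$.

Let $Q$ be the product of flag varieties parameterizing the quasi-parabolic bundles $(E,E_\bullet)$ over a fixed general point of $M_1$. For general $q\in Q$ we have lattices $V'_q\subset F_q$ in the generic fibre of the fixed bundle $V$. We claim that $V'_q$ does not depend on $q$.

By Step 1 and Lemma \ref{lem:codim}, there is a big open subset of $Q$ on which $\Phi$ is a morphism to $M'^s$, the bundles $F$ and $E'$ are stable, and $V'$ is semistable. On this subset $F\cong E'$, by continuity. As $Q$ is homogeneous, two general points are joined by a rational curve $\PP^1\to Q$ inside it. Along this curve we have a family $\SF$ on $X'\times\PP^1$ containing $V\boxtimes\SO$. The family defining $\Phi|_{\PP^1}$ gives, after a twist from $\PP^1$, a subsheaf of $\SF$ with fibres $V'_q$. These fibres are semistable and define a single stable point of $M'_{v'}$. So the subsheaf has the form $V'_0\boxtimes\SO(n)$. It agrees with $V\boxtimes\SO$ over the generic point of $X'$. Hence $n=0$ and the identification is constant along $\PP^1$. This proves the claim.

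Thus there is a fixed lattice $V'$ with
$$V'\subset F_q\subset V'(y)\qquad\text{for general }q\in Q.$$
Let $x$ be a point with $v_x\ne1$. At $x$, the quotients $F_q/V$ run over a dense subset of a Grassmannian of nonzero proper subspaces of $V(x)/V$. So the stalks of the $F_q$ at $x$ are not constant, their intersection is the stalk of $V$, and their sum is the stalk of $V(x)$. It follows that $x=y$, and that $V'\subset V$ and $V(y)\subset V'(y)$ at $y$. Away from $y$ we then have $V=F_q=V'$. So, if such a point $x$ exists, $V'=V=F_y^{v_y}$ is a step of $F_\bullet$.

If no such point exists, then $F_q=V$. The pair $V'\subset E'$ then depends only on a point of $M_1$. This is impossible, because $\Phi$ is dominant and these pairs have more than $(r^2-1)(g-1)$ moduli. We have proved (1), (2) and (3).

\emph{Step 4. The converse.} Let $\phi=\pi\circ T\circ\Fr^e:\SB\to\SB'$. As $M'$ is not exceptional, neither is $M$. Transport $\alpha'$ to $\SB$, repeating weights at the forgotten steps, and perturb the result to a system $\widehat\alpha$ of distinct weights. If the perturbation is small enough, $\phi$ sends $\widehat\alpha$-semistable bundles to $\alpha'$-semistable ones. So it defines a surjective morphism $M(X,r,\widehat\alpha,\xi)\to M'$, whose source is $2$-birational to $M$ by Lemma \ref{lem:codim}.

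Likewise, $\phi$ defines a morphism on $M$ if it sends $\alpha$-semistable bundles to $\alpha'$-semistable ones. Conversely, suppose that $\Phi$ is a morphism. Choose a multiple of $\Theta_{\alpha'}$ which descends to a very ample bundle on $M'$. Its sections extend to $\SB'$. The pullbacks by $\phi$ and by $\Phi$ of this bundle and of its sections agree on a big open subset of $\SB$, and so on the whole semistable locus. Hence, for every semistable $(E,E_\bullet)$, some section is nonzero at $\phi(E,E_\bullet)$. That bundle is therefore semistable.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:iso} and \ref{cor:endo}]
If $\dim M=\dim M'$, the map $\pi$ forgets nothing, and $\Phi$ is birational exactly when $e=0$. This gives Corollary \ref{cor:iso}.

A surjective endomorphism of a projective variety is finite. If it is not an automorphism of the normal variety $M$, it is not birational, so $p>0$ and $e>0$. Then $(X,D)$ is isomorphic to one of its nontrivial Frobenius twists. So its point in the moduli space of marked curves is fixed by a power of Frobenius, and $(X,D)$ is defined over a finite field. Conversely, suppose that $(X,D)$ is defined over a finite field. After twisting, we may assume that $\xi$ is defined over a finite field too. Then so is $M$, and a power of $\Fr$ is an endomorphism of degree greater than one.
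\end{proof}

\section{Examples}\label{sec:examples}

Both additional operations in Theorem \ref{thm:main} give actual morphisms. If the weights are small enough, the underlying bundle of a semistable parabolic bundle is semistable, so forgetting all the flags is a surjective morphism. If $p>0$ and $(X,D)$ is not defined over a finite field, then $\Fr:M\to M^{(p)}$ is a bijective morphism between moduli spaces over non-isomorphic marked curves. So the twist in part (2) is necessary.

The target $\PP^3$ has to be excluded, as it has an infinite automorphism group and non-invertible endomorphisms in every characteristic. The genus of the target cannot be lowered either. On an elliptic curve, the moduli space of semistable bundles of rank $m+1$ and trivial determinant is $\PP^m$, and every projective variety of dimension $m$ has finite morphisms onto it.

Some hypothesis like surjectivity is needed. For $r'=2$, $D'=\emptyset$ and $\deg\xi'=1$, the nonsplit extensions of $\xi'$ by $\SO_{X'}$ define a finite morphism $\PP^{g'-1}\to M'$. So any given projective variety has finite morphisms to $M'$ once $g'$ is large.

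Finally, $2$-birational maps cannot be replaced by birational maps. Over $\mathbb{C}$ and in genus at least $3$, the moduli spaces with $D\ne\emptyset$ and full flags are rational \cite{BY}, so their birational class only depends on the dimension.

\end{document}
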